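\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}

\title{Optimal Monotone Contention Resolution\\ Beyond Bipartite Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monotone contention resolution schemes round fractional solutions of constrained submodular maximization problems. Bruggmann and Zenklusen determined the best balancedness that such a scheme can have for bipartite matchings. For points in the polytope scaled by $b\in[0,1]$, it is an explicit number $\beta(b)$, with $\beta(1)\approx0.4762$.

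We show that $\beta(b)$ is attained for the intersection of any two matroids. This is optimal. For $b=1$, the previous bounds were $0.3995$ with monotonicity and $0.4323$ without it.

We also give an explicit monotone scheme for matchings in general graphs. It attains the optimal balancedness $\beta(b)$ for all $b\le4/5$. For $b=1$ it attains $0.4751$, where the previous bounds were $0.4326$ with monotonicity and $0.474$ without it. Finally, we prove that no monotone scheme attains $\beta(1)$ in all graphs.
\end{abstract}

\section{Introduction}

Many selection problems ask for a set in a down-closed family $\cF\subseteq2^E$ that maximizes a nonnegative submodular function $f$. When $\cF$ is defined by constraints of several kinds, the standard method has two steps. First, one approximately maximizes the multilinear extension $\E[f(R(x))]$ over a polytope~\cite{CCPV}. Here, $R(x)$ is the random set that contains each $e\in E$ independently with probability $x_e$. Second, one samples $R(x)$ and removes elements until the set is feasible.

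The contention resolution schemes (CR schemes) of Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ} carry out the second step one constraint at a time, and each constraint costs a factor in the approximation guarantee. The best possible factor is known for few constraints, among them a single matroid~\cite{CVZ} and bipartite matchings~\cite{BZ}. This paper treats the two classical generalizations of bipartite matchings: matroid intersection and matchings in general graphs.

\subsection{Contention resolution schemes}

Let $P_\cF$ be the convex hull of the characteristic vectors $\chi^S$ of the sets $S\in\cF$. A \emph{relaxation} of $\cF$ is a polytope $P\subseteq[0,1]^E$ with the same integral points as $P_\cF$.

\begin{definition}[\cite{CVZ}]
Let $b,c\in[0,1]$. A \emph{$(b,c)$-balanced CR scheme} for $P$ assigns to each $x\in bP$ and $A\subseteq\supp(x)$ a random subset $\pi_x(A)\in\cF$ of $A$, such that $\Pr[e\in\pi_x(R(x))]\ge c\,x_e$ for all $e\in E$. It is \emph{monotone} if $\Pr[e\in\pi_x(A)]\ge\Pr[e\in\pi_x(B)]$ whenever $e\in A\subseteq B\subseteq\supp(x)$.
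\end{definition}

Three facts from~\cite{CVZ} explain the role of this definition. A monotone $(b,c)$-balanced scheme rounds any $x\in bP$ to a feasible set of expected value at least $c\cdot\E[f(R(x))]$, after a pruning step if $f$ is not monotone. Monotone schemes for two polytopes combine into a monotone scheme for their intersection, whose balancedness is the product of the two. Lastly, the largest $c$ for which $P_\cF$ has a $(1,c)$-balanced scheme, monotone or not, equals the \emph{correlation gap}
\[
\inf_{x\in P_\cF,\ w\ge0}\ \frac{\E[\max\{w(S):S\subseteq R(x),\,S\in\cF\}]}{w^\top x}.
\]

\subsection{Prior results on matroid intersection and matchings}

We write $\ee$ for Euler's number. Bruggmann and Zenklusen~\cite{BZ} proved that the bipartite matching polytope has a monotone $(b,\beta(b))$-balanced scheme, where
\[
\beta(b):=\E\left[\frac1{1+\max\{N_1,N_2\}}\right]
\]
for independent $N_1,N_2\sim\Pois(b)$. They also proved that no monotone scheme does better on all bipartite graphs. Numerically, $0.4762<\beta(1)<0.4763$. Without monotonicity, Nuti and Vondr\'ak~\cite{NV} reach $0.509$ in bipartite graphs. For simple graphs and $\|x\|_\infty\to0$, they match the upper bound of about $0.544$ that follows from the work of Karp and Sipser~\cite{KS}.

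For two arbitrary matroids, the best monotone scheme we know of is the product of two matroid schemes, with balancedness $((1-\ee^{-b})/b)^2$~\cite{CVZ}. MacRury, Nuti, and Vondr\'ak~\cite{MNV} recently obtained a random-order scheme for $k$-matchoids, which gives $(1-\ee^{-2})/2$ for two matroids and $b=1$.

For general graphs, Guruganesh and Lee~\cite{GL} bounded the correlation gap from below by $(1-\ee^{-2})/2$. Bruggmann and Zenklusen~\cite{BZ} gave a monotone scheme with balancedness $(1-\ee^{-2b})/(2b)$, improved it to $0.4326$ for $b=1$, and left the optimal value open. The best bound we know of without monotonicity is $0.474$, from a random-order scheme of MacRury, Ma, and Grammel~\cite{MMG}.

\subsection{Our results}

Our main theorem extends the guarantee of~\cite{BZ} from two partition matroids to two arbitrary matroids. We write $P_M$ for the independent set polytope of a matroid $M$.

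\begin{theorem}\label{thm:matroid}
For all matroids $M_1,M_2$ on a common ground set and all $b\in[0,1]$, there is a monotone $(b,\beta(b))$-balanced CR scheme for $P_{M_1}\cap P_{M_2}$. No larger constant is valid for all pairs of matroids. Given independence oracles and $\epsilon>0$, a monotone $(b,\beta(b)-\epsilon)$-balanced scheme can be run in time polynomial in the input size and $1/\epsilon$.
\end{theorem}

For a graph $G=(V,E)$, possibly with parallel edges, consider the degree relaxation
\[
P_{\deg}:=\{x\in\mathbb R^E_{\ge0}:x(\delta(v))\le1\text{ for all }v\in V\}.
\]
A scheme for $P_{\deg}$ is in particular a scheme for the matching polytope.

\begin{theorem}\label{thm:general}
There is an efficient monotone CR scheme for $P_{\deg}$ that is $(b,\beta(b))$-balanced for all $b\le4/5$, and $(b,\beta(b)-0.0011)$-balanced for all $b\le1$. In particular, it is $(1,0.4751)$-balanced.
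\end{theorem}

By the upper bound of~\cite{BZ}, this scheme is optimal for $b\le4/5$ and within $0.0011$ of optimal for every $b$. Some loss at $b=1$ is unavoidable.

\begin{theorem}\label{thm:separation}
For all sufficiently large $n$, the matching polytope of $K_n$ has no monotone $(1,\beta(1))$-balanced CR scheme.
\end{theorem}

Theorems~\ref{thm:matroid} and~\ref{thm:general} also improve on the schemes that are not required to be monotone; see Table~\ref{tab:results}.

\begin{corollary}
The correlation gap is at least $\beta(1)>0.4762$ for the intersection of two matroids, and at least $0.4751$ for matchings in general graphs.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{Previous schemes}&This paper&Upper bound\\
Constraint&monotone&arbitrary&(monotone)&(monotone)\\
\midrule
Two matroids&$0.3995$ \cite{CVZ}&$0.4323$ \cite{MNV}&$\beta(1)$&$\beta(1)$ \cite{BZ}\\
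General matching&$0.4326$ \cite{BZ}&$0.474$ \cite{MMG}&$0.4751$&$<\beta(1)$ (Thm.~\ref{thm:separation})\\
\bottomrule
\end{tabular}
\caption{Balancedness for $b=1$, where $\beta(1)\approx0.4762$.}\label{tab:results}
\end{table}

\subsection{Organization of the paper}

Section~\ref{sec:tech} describes our approach and the tools it borrows. Section~\ref{sec:matroid} proves Theorem~\ref{thm:matroid}. Section~\ref{sec:general} proves Theorems~\ref{thm:general} and~\ref{thm:separation}, using four estimates that are proved in the appendix.

\section{Our techniques}\label{sec:tech}

We use two tools of Bruggmann and Zenklusen. The first is to describe a scheme by its marginals.

\begin{proposition}[\cite{BZ}]\label{prop:marg}
Suppose that for all $x\in bP$ and $A\subseteq\supp(x)$ we have a random vector $y^A$ such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $y^A\in P_\cF$ and $\supp(y^A)\subseteq A$,
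\item $\E[y^A_e]\ge\E[y^B_e]$ whenever $e\in A\subseteq B\subseteq\supp(x)$, and
\item $\E[y^{R(x)}_e]\ge c\,x_e$ for all $e\in E$.
\end{enumerate}
Then sampling a set from a convex decomposition of $y^A$ is a monotone $(b,c)$-balanced CR scheme for $P$. The decomposition can be found efficiently if linear functions can be optimized efficiently over $P_\cF$.
\end{proposition}

The second tool refines a subsampling step of Feldman, Naor, and Schwartz~\cite{FNS}. Given $x$ and $A$, we draw a vector $q\in\mathbb Z_{\ge0}^E$ with independent entries. We put $q_e=0$ for $e\notin A$, and for $e\in A$ we let
\begin{equation}\label{eq:q}
\Pr[q_e=k]=\ee^{-x_e}x_e^{k-1}/k!\qquad(k\ge1),
\end{equation}
with the remaining probability on $0$. Then $\E[q]=\chi^A$ for every fixed $A$. If $A=R(x)$, the entries of $q$ are independent with $q_e\sim\Pois(x_e)$.

\paragraph{Matroid intersection.}
In the scheme of~\cite{BZ}, every vertex divides one unit among the sampled edges at it, and an edge receives the smaller of its two shares. Taking the minimum is also feasible for two matroids, by the matroid intersection theorem. However, the expected minimum is not controlled by the two expected shares, so balancedness for each matroid does not suffice. We need to control the distribution of a share.

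We show that every matroid has a monotone way of sharing in which the share of each sampled element is at least as good as $1/(1+\Pois(b))$ under all test functions $\min\{\cdot,t\}$ at once. The dual form of this statement is a lower bound on the expected optimum of a separable concave program, which we prove by a pipage-type argument. The use of duality, greedy orders, and a correlation inequality follows the treatment of expected shares in~\cite{CVZ}.

\paragraph{General matchings.}
Here the minimum of the two shares may violate odd-set constraints. We repair this by lowering the values of edges on certain cycles. To pay for the repair, we compute degrees without multiplicities, whereas \cite{BZ} counts an edge $q_e$ times. For an edge $uv$, this gains an amount proportional to the sum of the squared $x$-values at $u$ and $v$. The same sum bounds the probability that $uv$ lies on a cycle of any given length, so gain and loss can be compared edge by edge.

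\section{An optimal monotone scheme for matroid intersection}\label{sec:matroid}

Throughout this section we assume $b>0$ and $\supp(x)=E$, as other elements can be deleted. We write $R:=R(x)$ and $Z:=1/(1+N)$ with $N\sim\Pois(b)$.

\subsection{Developing the scheme}

We first consider one matroid $M$ with rank function $\operatorname{rk}$ and a point $x\in bP_M$. The following inequality is the core of the proof. Concavity along exchange directions is the principle behind pipage rounding~\cite{AS,CCPV,HO}. Related Poisson arguments appear in~\cite{DRY} for rank functions and in~\cite{BFF} for concave coverage functions.

\begin{lemma}\label{lem:poisson}
Let $\varphi_e\colon[0,1]\to\mathbb R_{\ge0}$ be continuous and concave for each $e\in E$. Then
\[
\E\Big[\max_{y\in P_M}\sum_{e\in R}\varphi_e(y_e)\Big]\ \ge\ \sum_{e\in E}x_e\,\E[\varphi_e(Z)].
\]
\end{lemma}

\begin{proof}
For $q\in\mathbb R^E_{\ge0}$, define
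\[
\Phi(q):=\max\Big\{\sum_{e\in E}q_e\,\varphi_e(y_e/q_e)\ :\ y\in P_M,\ y\le q\Big\},
\]
where a term with $q_e=0$ is $0$. Each term is the perspective of a concave function, so it is jointly concave on $\{0\le y_e\le q_e\}$. The feasible pairs $(y,q)$ form a convex set. Hence $\Phi$ is concave. It also grows at most linearly.

Since $P_M$ is down-closed, the left-hand side of the lemma is $\E[\Phi(\chi^R)]$. For $p\in\mathbb R^E_{\ge0}$, let $Q(p)$ have independent entries $Q(p)_e\sim\Pois(p_e)$. By~\eqref{eq:q}, there is a coupling with $\E[Q(x)\mid R]=\chi^R$. Jensen's inequality gives $\E[\Phi(\chi^R)]\ge\E[\Phi(Q(x))]$. It therefore suffices to show that
\[
h(p):=\E[\Phi(Q(p))]-\sum_{e\in E}p_e\,\E[\varphi_e(Z)]
\]
is nonnegative on $bP_M$.

Consider first a vertex $p=b\chi^I$, where $I$ is independent. The support of $Q(p)$ lies in $I$, so its characteristic vector is a feasible choice of $y$. This gives
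\[
\E[\Phi(Q(p))]\ge\sum_{e\in I}\sum_{k\ge1}\ee^{-b}\frac{b^k}{k!}\,k\,\varphi_e(1/k)=\sum_{e\in I}b\,\E[\varphi_e(Z)].
\]
Thus $h\ge0$ at all vertices.

Next, termwise differentiation gives $\partial_e\E[\Phi(Q)]=\E[\Phi(Q+\chi^e)-\Phi(Q)]$, where $Q=Q(p)$. The second derivatives of $h$ in the directions $\chi^e$ and $\chi^e-\chi^f$ are therefore
\begin{gather*}
\E[\Phi(Q+2\chi^e)-2\Phi(Q+\chi^e)+\Phi(Q)]\quad\text{and}\\
\E[\Phi(Q+2\chi^e)-2\Phi(Q+\chi^e+\chi^f)+\Phi(Q+2\chi^f)].
\end{gather*}
Both are nonpositive because $\Phi$ is concave. Every edge of $P_M$ has one of these directions~\cite[Chapter~40]{Sch}.

Among the minimizers of $h$ on $bP_M$, choose $p$ of largest Euclidean norm. If $p$ is not a vertex, it lies in the relative interior of a face that has an edge, say with direction $d$. For small $\tau>0$, both points $p\pm\tau d$ lie in this face. By concavity along $d$, both are minimizers. One of them has larger norm than $p$, a contradiction. So $p$ is a vertex, and $h(p)\ge0$.
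\end{proof}

We next show that for piecewise linear $\varphi_e$, the maximum in Lemma~\ref{lem:poisson} is attained by a monotone rule. Fix an integer $K\ge2$ and let $\hat E:=E\times[K]$. Consider the polytope
\[
\hat P:=\Big\{\xi\in[0,1]^{\hat E}\ :\ \Big(\tfrac1K\textstyle\sum_{j}\xi_{e,j}\Big)_{e\in E}\in P_M\Big\}.
\]
It is the intersection of the unit cube with the polymatroid of the integral, nondecreasing, submodular function $T\mapsto K\operatorname{rk}(\{e:(e,j)\in T\text{ for some }j\})$. By a theorem of Edmonds, such an intersection is the independent set polytope of a matroid~\cite[Chapter~44]{Sch}. We call this matroid $\hat M$.

Given an order $\sigma$ of $\hat E$ and a set $A\subseteq E$, scan $A\times[K]$ in the order $\sigma$ and select every pair that keeps the selection independent in $\hat M$. Let $y^\sigma_e(A)$ be the number of selected pairs $(e,j)$, divided by $K$. Each independence test is a membership test for $P_M$, which takes polynomial time.

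\begin{lemma}\label{lem:greedy}
For every $\sigma$, we have $y^\sigma(A)\in P_M$ and $\supp(y^\sigma(A))\subseteq A$, and $y^\sigma_e(A)\ge y^\sigma_e(B)$ whenever $e\in A\subseteq B$.

Moreover, let $\varphi_e(t)=\sum_{j\in[K]}\lambda_{e,j}\min\{t,j/K\}$ with $\lambda\ge0$, and let $\sigma$ sort $\hat E$ by nonincreasing weight $w_{e,j}:=\varphi_e(j/K)-\varphi_e((j-1)/K)$. Then, for every $A$, the vector $y^\sigma(A)$ maximizes $\sum_{e\in A}\varphi_e(y_e)$ over $P_M$.
\end{lemma}

\begin{proof}
The first two properties hold by construction. A pair is selected exactly if it is not spanned by the earlier pairs of $A\times[K]$. Enlarging $A$ enlarges this span, which gives monotonicity.

Let $y\in P_M$. Put $\xi_{e,j}:=\min\{1,\max\{0,Ky_e-j+1\}\}$ for $e\in A$, and $\xi_{e,j}:=0$ otherwise. Then $\xi\in\hat P$ and $w^\top\xi=\sum_{e\in A}\varphi_e(y_e)$. Since $w\ge0$, the greedy selection has weight at least $w^\top\xi$. Since $w_{e,j}$ is nonincreasing in $j$, its weight is at most $\sum_{e\in A}\varphi_e(y^\sigma_e(A))$.
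\end{proof}

Together, the two lemmas provide a good order for any weighted combination of the test functions $\min\{\cdot,j/K\}$. Multiplicative weights turn this into one random order that is good for all of them.

\begin{lemma}\label{lem:order}
In time polynomial in the input size and $K$, one can sample an order $\sigma$, independent of $R$, such that
\[
\E\big[\min\{y^\sigma_e(R\cup\{e\}),t\}\big]\ \ge\ \E[\min\{Z,t\}]-\frac4K\qquad\text{for all }e\in E,\ t\in[0,1].
\]
\end{lemma}

\begin{proof}
For $j\in[K]$, compute a rational $c_j\ge0$ with $0\le\E[\min\{Z,j/K\}]-c_j\le1/K$. Give every pair in $\hat E$ weight $1$, and let $T:=\lceil K^2\ln|\hat E|\rceil$. In round $i=1,\dots,T$, do the following.
\begin{enumerate}[nosep]
\item Normalize the weights to a probability vector $p^i$. Let $\sigma_i$ be the order from Lemma~\ref{lem:greedy} for $\lambda_{e,j}:=p^i_{e,j}/x_e$.
\item Draw a fresh copy $R_i$ of $R$, and put $g^i_{e,j}:=\min\{y^{\sigma_i}_e(R_i\cup\{e\}),j/K\}-c_j\in[-1,1]$.
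\item Multiply the weight of each pair $(e,j)$ by $1-g^i_{e,j}/K$.
\end{enumerate}
Return $\sigma:=\sigma_i$ for a uniformly random $i\in[T]$.

Condition on the rounds before round $i$, and let $\varphi_e$ be the functions that define $\sigma_i$. By Lemmas~\ref{lem:greedy} and~\ref{lem:poisson},
\begin{align*}
\sum_{e,j}p^i_{e,j}\,\E[g^i_{e,j}+c_j]
&=\sum_ex_e\,\E\big[\varphi_e(y_e^{\sigma_i}(R_i\cup\{e\}))\big]
=\E\Big[\sum_{e\in R_i}\varphi_e(y_e^{\sigma_i}(R_i))\Big]\\
&\ge\sum_ex_e\,\E[\varphi_e(Z)]\ \ge\ \sum_{e,j}p^i_{e,j}c_j .
\end{align*}
Hence $\E[(p^i)^\top g^i]\ge0$. The regret bound for multiplicative weights~\cite[Theorem~2.1]{AHK} states that, for every sequence of vectors $g^i$ with entries in $[-1,1]$ and every pair $(e,j)$,
\[
\sum_{i=1}^T(p^i)^\top g^i\le\sum_{i=1}^Tg^i_{e,j}+\frac TK+K\ln|\hat E|.
\]
Taking expectations and dividing by $T$, we get $\E[\min\{y^\sigma_e(R\cup\{e\}),j/K\}]\ge c_j-2/K$. This is the claim for $t=j/K$, with error $3/K$. Rounding an arbitrary $t$ down to a multiple of $1/K$ costs at most another $1/K$.
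\end{proof}

We can now state the scheme.

\medskip\noindent\textbf{Algorithm 1} (input: $x\in b(P_{M_1}\cap P_{M_2})$ and $A\subseteq E$).
\begin{enumerate}[nosep]
\item For $i=1,2$ independently, sample an order by applying Lemma~\ref{lem:order} to $M_i$ and $x$. Let $y^{(i)}(\cdot)$ be the greedy rule for $M_i$ with this order.
\item Return the vector $y^A$ with $y^A_e:=\min\{y^{(1)}_e(A),y^{(2)}_e(A)\}$.
\end{enumerate}

\subsection{Balancedness and optimality}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Both matroid polytopes are down-closed, so $y^A\in P_{M_1}\cap P_{M_2}$. By Edmonds' matroid intersection theorem, this polytope is the convex hull of the common independent sets, and one can optimize over it efficiently~\cite[Chapter~41]{Sch}. The orders do not depend on $A$. So Lemma~\ref{lem:greedy} gives conditions (i) and (ii) of Proposition~\ref{prop:marg}.

Fix $e\in E$ and let $Y_i:=y^{(i)}_e(R\cup\{e\})$. Then $\E[y^R_e]=x_e\,\E[\min\{Y_1,Y_2\}]$. For fixed orders, $\{Y_1>t\}$ and $\{Y_2>t\}$ are decreasing events in a product space. They are therefore nonnegatively correlated, by Harris' inequality~\cite{Har}. Averaging over the two independent orders gives
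\[
\Pr[Y_1>t,\,Y_2>t]\ge\Pr[Y_1>t]\,\Pr[Y_2>t].
\]
Let $Y_1',Y_2',Z_1,Z_2$ be independent, with $Y_i'$ distributed as $Y_i$ and $Z_i$ as $Z$. We integrate the last inequality over $t$. We then apply Lemma~\ref{lem:order} twice, first with $t=Y_2'$ and then with $t=Z_1$:
\begin{align*}
\E[\min\{Y_1,Y_2\}]&\ge\E[\min\{Y_1',Y_2'\}]\ge\E[\min\{Z_1,Y_2'\}]-\frac4K\\
&\ge\E[\min\{Z_1,Z_2\}]-\frac8K=\beta(b)-\frac8K .
\end{align*}
Choosing $K\ge8/\epsilon$ gives the efficient scheme.

For the exact statement, fix $x$ and let $K\to\infty$. The families $(\E[y^A])_{A\subseteq E}$ lie in a compact set, so a subsequence converges. Conditions (i) and (ii) pass to the limit, and the limit satisfies (iii) with $c=\beta(b)$.

Finally, a bipartite matching polytope is the intersection of two partition matroid polytopes. Bruggmann and Zenklusen~\cite{BZ} showed that $c\le\beta(b)$ whenever all bipartite matching polytopes have monotone $(b,c)$-balanced schemes. Hence the constant is optimal.
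\end{proof}

\section{A monotone scheme for general matchings}\label{sec:general}

\subsection{Developing the scheme}

We first define a point $z^H$ in the matching polytope of an arbitrary simple graph $H$. Let $d(\cdot)$ denote degrees in $H$. Call an edge \emph{dense} if it lies on a cycle all of whose vertices have degree at least $3$. Put
\[
\theta(3):=\frac4{15},\qquad\theta(d):=\frac1{d+1}\quad(d\ge4).
\]
For an edge $uv$ of $H$, let $z^H_{uv}$ be the smallest of the following numbers:
\begin{enumerate}[label=(Z\arabic*),nosep,leftmargin=3em]
\item $1/\max\{d(u),d(v)\}$;
\item $(k-1)/(2k)$, for every odd $k$ such that $uv$ lies on a cycle of length $k$;
\item $1/3$, if $uv$ lies on a cycle of length $5$ that has a chord;
\item $(\theta(d(u))+\theta(d(v)))/2$, if $uv$ is dense.
\end{enumerate}
Rule (Z1) is the bipartite rule of~\cite{BZ}. The weights $1/(d+1)$ in (Z4) are in the spirit of Vizing's theorem and its local fractional version~\cite{KP}.

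Adding edges to $H$ can only lower these numbers or add new ones. Therefore
\begin{equation}\label{eq:mono}
z^{H}_{uv}\ge z^{\tilde H}_{uv}\qquad\text{whenever }uv\in H\subseteq\tilde H.
\end{equation}
The vector $z^H$ can be computed in polynomial time. For (Z2), this requires a shortest even $u$--$v$ path, which can be found efficiently~\cite{LP}.

\begin{lemma}\label{lem:feas}
The vector $z^H$ lies in the matching polytope of $H$.
\end{lemma}

\begin{proof}
The degree constraints follow from (Z1). It remains to check $z^H(E[S])\le(|S|-1)/2$ for the odd sets $S$ that induce $2$-connected subgraphs~\cite{PE}. By~\eqref{eq:mono}, we may assume that $H$ itself is $2$-connected with an odd number $n$ of vertices. We must show $2z^H(E(H))\le n-1$. If $H$ is a cycle, this is (Z2), so assume it is not.

Let $H_3$ be the subgraph induced by the vertices of degree at least $3$. The other vertices induce disjoint paths, which we call \emph{threads}. Each thread is attached to $H_3$ by two \emph{end edges}. By $2$-connectivity, these meet $H_3$ in distinct vertices. Let $t$ be the number of threads.

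We let vertices pay for their incident edges. A vertex of degree $2$ pays $z^H_e$ for the edge $e$. A vertex of degree $d\ge3$ pays $\theta(d)$ for a dense edge and $1/d$ for any other edge. Every edge $e$ then receives at least $2z^H_e$, and no vertex pays more than $1$. Call $1$ minus the total payment of a vertex its \emph{saving}. It suffices to show that the savings sum to at least $1$.

End edges have value at most $1/3$. So each thread saves at least $1/3$, plus $1-2z^H_e$ for each edge $e$ inside it. We may therefore assume $t\le2$.

\emph{Case 1: $H_3$ contains a cycle.} Delete the bridges of $H_3$, and let $C$ be a remaining component with $k\ge3$ vertices. All edges of $C$ are dense.

At most $2t$ edges of $H$ leave $C$. Indeed, each such edge is an end edge or a bridge of $H_3$. The parts of $H_3$ that these bridges cut off from $C$ are disjoint, and each part meets an end edge because $H$ has no bridge.

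A vertex of $C$ with $i$ edges in $C$ and $j$ edges leaving $C$ saves at least
\[
i\Big(\frac1{i+j}-\theta(i+j)\Big),\qquad\text{where }2\le i\le k-1\text{ and }i+j\ge3.
\]
This equals $1/5$ for $(i,j)=(3,0)$, equals $2/15$ for $(i,j)=(2,1)$, and equals $i/((i+j)(i+j+1))$ otherwise.

If $k\ge5$, the saving is at least $(1-j/2)/k$. So $C$ and the threads together save at least $1-t/k+t/3\ge1$.

If $k\le4$, then $i\in\{2,3\}$ and the saving is at least $(3-j)/15$. The total is then at least $(3k-2t)/15+t/3=(k+t)/5$. For $k=4$, some edge leaves $C$ because $n$ is odd, so $t\ge1$. For $k=3$, at least three edges leave $C$, so $t=2$. In both cases $k+t\ge5$.

\emph{Case 2: $H_3$ is a forest.} Then there is a thread, so $H_3$ has $n_3\ge2$ vertices. Summing their degrees gives $3n_3\le2(n_3-1)+2t$. This forces $n_3=t=2$, and the two vertices of $H_3$ are adjacent. Thus $H$ is an $n$-cycle with one chord. The end edges account for savings of $2/3$, and we need another $1/3$.

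One thread has an odd number $p$ of vertices. If $p\ge3$, its $p-1$ inner edges lie on a cycle of length $p+2$, and by (Z2) they contribute at least $(p-1)/(p+2)\ge2/5$. If $p=1$, the other thread has $n-4$ inner edges. For $n\ge7$, they contribute at least $(n-4)/n\ge3/7$ by (Z2). For $n=5$, the single inner edge contributes at least $1/3$ by (Z3).
\end{proof}

For a vector indexed by the edges of $G$, we use the subscript $uv$ for the sum over all edges between $u$ and $v$.

\medskip\noindent\textbf{Algorithm 2} (input: $x\in P_{\deg}$ and $A\subseteq\supp(x)$).
\begin{enumerate}[nosep]
\item Draw $q$ as in~\eqref{eq:q}. Let $H$ be the simple graph of all pairs $uv$ with $q_{uv}\ge1$.
\item For an edge $e$ between $u$ and $v$, return $y^A_e:=(q_e/q_{uv})\,z^H_{uv}$ if $q_e\ge1$, and $y_e^A:=0$ otherwise.
\end{enumerate}
\medskip

Lemma~\ref{lem:feas} gives condition (i) of Proposition~\ref{prop:marg}, since dividing a value among parallel edges preserves membership in the matching polytope. For condition (ii), let $e\in A\subseteq B$, and use the same entries of $q$ on $A$ in both runs. Passing from $A$ to $B$ can only increase $q_{uv}$ and $H$. Hence $y^A_e\ge y^B_e$ by~\eqref{eq:mono}.

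\subsection{Balancedness}\label{sec:bal}

Let $x\in bP_{\deg}$ and $A=R(x)$. Fix a pair $uv$ with $\eta:=x_{uv}>0$, and put $a:=b-\eta$. We condition on $uv\in H$. Every other pair $ww'$ then still belongs to $H$ independently with probability $1-\ee^{-x_{ww'}}$. Write
\[
z:=z^H_{uv},\qquad m:=\max\{d(u),d(v)\}.
\]
We want a lower bound on $\E[z]$. By~\eqref{eq:mono}, we may attach new pendant edges to $u$ and $v$ so that $x(\delta(u))=x(\delta(v))=b$. For $w\notin\{u,v\}$, let $x_w:=x_{uw}$ and $x'_w:=x_{vw}$. Then $\sum_wx_w=\sum_wx'_w=a$.

For a function $f$ of $t\in[0,a]$, we abbreviate
\[
\langle f\rangle:=\ee^{-2a}\sum_{w\notin\{u,v\}}\big(f(x_w)+f(x'_w)\big).
\]
We use the following functions of $t$:
\[
s:=a-t,\qquad\Delta:=\ee^t-1-t,\qquad
\Gamma:=\frac{S_1}6+\frac{sS_2}{12}+\frac{s^2S_3}{40},\qquad\text{where }S_j:=\sum_{i=0}^j\frac{a^i}{i!}.
\]
Finally, let $\epsilon(b):=0$ for $b\le4/5$ and $\epsilon(b):=0.0011$ otherwise.

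The next lemma, proved in the appendix, collects two gains and two losses. The first gain arises because $uv$ uses part of the capacity of its endpoints, and the second because we ignore multiplicities. The first loss is caused by (Z2) and (Z3), and the second by (Z4).

\begin{lemma}\label{lem:est}
In this setting,
\begin{align}
\beta(a)&\ge\ee^{\eta/2}\beta(b)+0.018\,\eta+0.078\,\eta^2,\label{eq:own}\\
\E[1/m]&\ge\beta(a)+\langle\Delta\Gamma\rangle,\label{eq:gain}\\
\E\big[(1/m-z)\mathbf 1_{m\le2}\big]&\le\Big\langle\frac{t^2}2\Big(\frac16+b\,(0.189+0.052\,t)\Big)\Big\rangle+\epsilon(b),\label{eq:odd}\\
\E\big[(1/m-z)\mathbf 1_{m\ge3}\big]&\le\Big\langle\frac{t^2}2\cdot0.203\,b\,s^2+0.049\,a^2s\,\Delta\Big\rangle.\label{eq:dense}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $L:=0.189+0.052\,t+0.203\,s^2$. By~\eqref{eq:gain}--\eqref{eq:dense},
\begin{equation}\label{eq:psi}
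\E[z]\ge\beta(a)-\epsilon(b)-\langle\Psi\rangle,\qquad\text{where }
\Psi:=\frac{t^2}2\Big(\frac16+bL\Big)-\Delta\,(\Gamma-0.049\,a^2s).
\end{equation}
We show that $\langle\Psi\rangle$ is covered by the surplus in~\eqref{eq:own}.

Write $\Gamma-0.049\,a^2s=(1+a)/6+sW$, where $W:=S_2/12+sS_3/40-0.049\,a^2$. For $a\in[0,1]$, we have $S_2\ge1+\frac32a^2$ and $S_3\ge\frac83a$. Hence $W\ge\frac1{12}+0.076\,a^2+\frac{as}{15}\ge0$. Since $s\le a\le1$, it follows that
\[
\frac16+W-0.189-0.203\,as\ \ge\ 0.061+0.076\,a^2-0.137\,a^2\ \ge\ 0.
\]
Using $a=t+s$, we obtain
\[
\Big(1+\frac t3\Big)(\Gamma-0.049\,a^2s)\ \ge\ \frac16+\frac{2t}9+\frac{at}{18}+s\Big(\frac16+W\Big)\ \ge\ \frac16+aL+0.033\,t .
\]
As $\Delta\ge\frac{t^2}2(1+\frac t3)$ and $b=a+\eta$, this gives $\Psi\le\frac t2\cdot t(\eta L-0.033\,t)$. Because $ts^2\le4/27$,
\[
t(\eta L-0.033\,t)\le t(0.241\,\eta-0.033\,t)+0.203\cdot\tfrac4{27}\,\eta\le0.45\,\eta^2+0.031\,\eta .
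\]
Moreover, $\langle t/2\rangle=a\ee^{-2a}\le1/(2\ee)<0.184$. Since $\eta\le1$, we conclude that
\[
\langle\Psi\rangle\le0.083\,\eta^2+0.006\,\eta\le0.078\,\eta^2+0.018\,\eta .
\]
Together with~\eqref{eq:own} and~\eqref{eq:psi}, this shows $\E[z]\ge\ee^{\eta/2}\beta(b)-\epsilon(b)$.

Now remove the conditioning, and let $e$ be an edge between $u$ and $v$. Given $q_{uv}\ge1$, the ratio $q_e/q_{uv}$ has mean $x_e/\eta$ and is independent of $H$. As $\ee^{-\eta/2}\le(1-\ee^{-\eta})/\eta\le1$, we get
\[
\E\big[y^{R(x)}_e\big]\ge x_e\,\frac{1-\ee^{-\eta}}\eta\,\big(\ee^{\eta/2}\beta(b)-\epsilon(b)\big)\ge x_e\,(\beta(b)-\epsilon(b)).
\]
This is condition (iii) of Proposition~\ref{prop:marg}.
\end{proof}

\subsection{Separation from the bipartite case}

We extend the symmetrization argument of~\cite{BZ} from stars to odd cycles. In $K_n$, cycles of odd length $k$ force a loss of order $1/(kn)$. These losses add up like a harmonic series, whereas finiteness of $n$ gains only $O(1/n)$.

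\begin{proof}[Proof of Theorem~\ref{thm:separation}]
The point $x\equiv1/n$ satisfies the degree and odd-set constraints of $K_n$. Consider a monotone $(1,c)$-balanced scheme, and let $y^A$ be its marginals at $x$. After averaging over all permutations of the vertices, we may assume that the marginals are invariant under them.

If $A$ is a star with $d$ edges, all its edges have the same marginal, which is at most $1/d$. Likewise, the marginals on an odd cycle of length $k$ are at most $\frac12-\frac1{2k}$. By monotonicity, (Z1) and (Z2) for the graph $(V,A)$ are upper bounds on $y^A_{uv}$, for every $A$ containing $uv$.

Condition on $uv\in R(x)$. The numbers of further edges at $u$ and at $v$ are independent and binomial with parameters $n-2$ and $1/n$. Each is within total variation distance $3/n$ of $\Pois(1)$. So the bound (Z1) has expectation at most $\beta(1)+6/n$.

With probability $\ee^{-2}+o(1)$, the vertices $u$ and $v$ have exactly one further neighbor each, say $w$ and $w'$, and $w\ne w'$. In this case, a $w$--$w'$ path of even length $\ell$ that avoids $u$ and $v$ lowers the bound by $1/(2\ell+6)$.

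Fix $\ell_0$. For each $\ell\le\ell_0$, the expected number of such paths of length $\ell$ is $(1+o(1))/n$. The union of two distinct such paths is connected and contains a cycle, so it has at least as many edges as vertices. Two of its vertices are prescribed. Hence the expected number of pairs of distinct paths of length at most $\ell_0$ is $O(n^{-2})$. The largest reduction is at least the sum of the reductions over these paths, minus the number of pairs. Therefore
\[
c\le\beta(1)+\frac1n\Big(6-\ee^{-2}\sum_{\substack{2\le\ell\le\ell_0\\\ell\text{ even}}}\frac1{2\ell+6}+o(1)\Big).
\]
The sum diverges as $\ell_0\to\infty$. Choosing first $\ell_0$ and then $n$ large gives $c<\beta(1)$.
\end{proof}

\section{Conclusion}

For monotone contention resolution, the intersection of two arbitrary matroids is exactly as hard as bipartite matching. The same holds for general matchings when $b\le4/5$. At $b=1$, general matchings are strictly harder, and their optimal balancedness lies in $[0.4751,\beta(1))$. We have not determined this value, nor the largest $b$ for which $\beta(b)$ is attainable in all graphs. It also remains open whether the $\epsilon$ in the efficient version of Theorem~\ref{thm:matroid} can be removed, and whether the non-monotone bound $0.509$ of~\cite{NV} extends to matroid intersection.

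\appendix
\section{Appendix: proof of Lemma~\ref{lem:est}}

We keep the notation of Section~\ref{sec:bal}. Let $V':=V\setminus\{u,v\}$ and $H':=H[V']$. Let $U$ and $U'$ be the sets of neighbors of $u$ and $v$ in $V'$. Then $U$, $U'$, and $H'$ are independent.

\subsection{The two gains}

\begin{proof}[Proof of~\eqref{eq:own}]
Let $N_1,N_2\sim\Pois(\tau)$ be independent, and let $N:=\max\{N_1,N_2\}$. Differentiating the Poisson expectation gives
\[
-\beta'(\tau)-\frac{\beta(\tau)}2=\E\left[\frac{1+\mathbf 1_{N_1=N_2}}{(N+1)(N+2)}-\frac1{2(N+1)}\right].
\]
The term in brackets is $1/2$ at $(N_1,N_2)=(0,0)$, is $1/12$ at $(1,1)$, and is always at least $-1/12$. So the expectation is at least $(\ee^{-2\tau}(7+2\tau^2)-1)/12$. This function is convex, and its tangent at $\tau=1$ shows that it is at least $0.018+0.157(1-\tau)$ on $[0,1]$. Consequently,
\[
\ee^{a/2}\beta(a)-\ee^{b/2}\beta(b)\ge\int_a^b\ee^{\tau/2}\big(0.018+0.157(b-\tau)\big)\,d\tau\ge\ee^{a/2}(0.018\,\eta+0.078\,\eta^2).\qedhere
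\]
\end{proof}

\begin{proof}[Proof of~\eqref{eq:gain}]
Let $N:=\sum_{w\in V'}q_{uw}\sim\Pois(a)$, and let $F$ be its distribution function. We have
\[
\E[1/m]=\sum_{j\ge0}\frac{\Pr[|U|\le j]\,\Pr[|U'|\le j]}{(j+1)(j+2)},\qquad\beta(a)=\sum_{j\ge0}\frac{F(j)^2}{(j+1)(j+2)}.
\]
Also $\Pr[|U|\le j]=F(j)+\Pr[|U|\le j<N]$, and similarly for $U'$. Put $g(j):=F(j)/((j+1)(j+2))$. Then $\E[1/m]-\beta(a)$ is at least $\E\big[\sum_{j=|U|}^{N-1}g(j)\big]$ plus the analogous term for $v$.

The function $g$ is decreasing, since $F(j+1)/F(j)\le1+1/(j+1)$. Suppose that exactly $p\ge1$ vertices $w$ have $q_{uw}\ge2$. Then $N\ge|U|+p$, and each such $w$ satisfies $N-q_{uw}+1\ge|U|+p-1$. Therefore
\[
\sum_{j=|U|}^{N-1}g(j)\ \ge\ p\,g(|U|+p-1)\ \ge\sum_{w:\,q_{uw}\ge2}g(1+N-q_{uw}).
\]
Fix $w$ and let $t=x_w$. Then $\Pr[q_{uw}\ge2]=\ee^{-t}\Delta$, and $N-q_{uw}\sim\Pois(s)$ is independent of $q_{uw}$. Keeping only the values $0,1,2$ of $N-q_{uw}$, we get $\E[g(1+N-q_{uw})]\ge\ee^{-s}\ee^{-a}\Gamma$. So $w$ contributes at least $\ee^{-2a}\Delta\Gamma$, as required.
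\end{proof}

\subsection{The loss from odd cycles}

For $w\in V'$, put
\[
r_w:=\ee^{x_w}-1,\qquad r'_w:=\ee^{x'_w}-1,\qquad\mu_w:=b-x_w-x'_w .
\]
Then $\Pr[U=S]=\ee^{-a}\prod_{w\in S}r_w$ for $S\subseteq V'$. Let $X:=(x_{ww'})_{w,w'\in V'}$, with zero diagonal. Row $w$ of $X$ sums to at most $\mu_w$.

We use two inequalities for both losses. First, every symmetric nonnegative matrix $J$ and all vectors $f,g$ satisfy
\begin{equation}\label{eq:sym}
\sum_{w,w'}J_{ww'}f_wg_{w'}\le\frac12\sum_w(J\mathbf 1)_w\,(f_w^2+g_w^2).
\end{equation}
Second, comparing power series gives $(\ee^t-1)/t\le(1-t)^{-1/2}$ on $(0,1)$. As $\mu_w\le b(1-x_w)-x'_w$ and $r_w\ge x_w$, we get
\begin{equation}\label{eq:mu}
\mu_wr_w^2\le(b-x'_w)\,x_w^2,\qquad\text{and symmetrically}\qquad\mu_w{r'_w}^2\le(b-x_w)\,{x'_w}^2 .
\end{equation}

\begin{proof}[Proof of~\eqref{eq:odd}]
If $m\le2$, a loss can only occur when $U=\{w\}$ and $U'=\{w'\}$ for some $w,w'$. This event has probability $\ee^{-2a}r_wr'_{w'}$. For $w=w'$, the loss is $1/6$.

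Suppose $w\ne w'$. A $w$--$w'$ path in $H'$ of even length $\ell$ causes a loss of $1/(2\ell+6)$, and such a path exists with probability at most $(X^\ell)_{ww'}$. Rule (Z3) raises the loss from $1/10$ to $1/6$, that is, by $1/15$. Since $u$ and $v$ have degree $2$, the chord must be $ww'$. So (Z3) applies with probability at most $T_{ww'}:=X_{ww'}(X^2)_{ww'}$. The row sums satisfy $(X^\ell\mathbf 1)_w\le b^{\ell-1}\mu_w$ and
\[
(T\mathbf 1)_w=\sum_{i,j\ne w}X_{wi}X_{wj}X_{ij}\le\sum_{i,j\ne w}X_{wi}^2X_{ij}\le\sum_iX_{wi}^2(1-X_{wi})\le\frac{\mu_w}4 .
\]
Let $J:=T/15+\sum_\ell X^\ell/(2\ell+6)$. Here $\ell$ ranges over all positive even integers if $b\le4/5$, and over $\{2,4\}$ otherwise. In both cases $(J\mathbf 1)_w\le0.189\,\mu_w$, because
\[
\frac1{60}+\frac{0.8}{10}+\frac{0.8^3}{14}+\frac{0.8^5}{18(1-0.8^2)}<0.189\qquad\text{and}\qquad\frac1{60}+\frac1{10}+\frac1{14}<0.189 .
\]
By~\eqref{eq:sym}, the triangles and the losses recorded in $J$ contribute at most
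\begin{equation}\label{eq:short}
\ee^{-2a}\sum_w\Big(\frac{r_wr'_w}6+\frac{0.189}2\,\mu_w\big(r_w^2+{r'_w}^2\big)\Big).
\end{equation}
Fix $w$, and write $t=x_w$ and $t'=x'_w$, so that $t+t'\le b$. We have $r_w=t\int_0^1\ee^{t\tau}d\tau$, and similarly for $r'_w$. Chebyshev's integral inequality gives
\[
r_wr'_w\le tt'\int_0^1\ee^{(t+t')\tau}d\tau\le tt'\big(1+(t+t')(\tfrac12+0.22\,b)\big),
\]
where we used $\ee-\frac52<0.22$. With~\eqref{eq:mu}, the term of $w$ in~\eqref{eq:short} is at most
\[
\frac{tt'}6+\frac{0.189\,b}2\,(t^2+t'^2)+\Big(\frac1{12}+\frac{0.22\,b}6-\frac{0.189}2\Big)\,tt'(t+t').
\]
The last coefficient is at most $0.026\,b$. Also $tt'\le(t^2+t'^2)/2$ and $tt'(t+t')\le t^3+t'^3$. So~\eqref{eq:short} is at most the first term on the right of~\eqref{eq:odd}. This completes the case $b\le4/5$.

For $b>4/5$, it remains to account for paths with $\ell\ge6$. Together they cause a loss of at most $1/18$. Define $p_0:=1$ and $p_j:=1-\ee^{-p_{j-1}}$, so that $p_3<3/8$. We claim that in any subgraph of $H'$ induced by a fixed vertex set, a path with $j\ge1$ edges starts at $w$ with probability at most $1-\ee^{-\mu_wp_{j-1}}\le p_j$.

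To see this, reveal the subgraph without $w$, and let $I$ be the set of vertices at which a path with $j-1$ edges starts in it. Then $w$ has a neighbor in $I$ with probability $1-\exp(-\sum_{i\in I}X_{wi})$. The claim follows by induction and Jensen's inequality.

A $w$--$w'$ path with at least six edges contains two edge-disjoint paths of three edges, one starting at $w$ and one at $w'$. By the van den Berg--Kesten inequality~\cite{BK}, the probability that two increasing events occur on disjoint edge sets is at most the product of their probabilities. So the remaining loss is at most
\[
\frac1{18}\Big(\ee^{-a}\sum_wr_w\big(1-\ee^{-(1-x_w)p_2}\big)\Big)\Big(\ee^{-a}\sum_wr'_w\big(1-\ee^{-(1-x'_w)p_2}\big)\Big).
\]
The function $\ln((\ee^t-1)/t)$ is convex, so it is at most $t\ln(\ee-1)\le0.55\,t$ on $(0,1]$. The function $\ln(1-\ee^{-(1-t)p_2})$ is concave, and its slope at $0$ is $-p_2/(\ee^{p_2}-1)\le-1/(\ee-1)<-0.55$. Hence $(\ee^t-1)(1-\ee^{-(1-t)p_2})\le t\,p_3$ on $[0,1]$. Each of the two factors above is thus at most $a\ee^{-a}p_3\le3/(8\ee)$. The remaining loss is at most $\frac1{18}\big(\frac3{8\ee}\big)^2<0.0011$.
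\end{proof}

\subsection{The loss on dense edges}

\begin{proof}[Proof of~\eqref{eq:dense}]
If $m\ge3$, only (Z4) can be smaller than $1/m$. The loss is $1/15$ if both endpoints have degree $3$. It is at most $1/60$ if exactly one has degree $3$, and at most $1/20$ if both have degree at least $4$.

Suppose $uv$ is dense, and take a shortest cycle that shows this. The cycle has no chord, so each of its vertices has a neighbor outside it. Hence $H'$ contains a path from some $w\in U$ to some $w'\in U'$, possibly with $w=w'$, in which every vertex has a neighbor in $H'$ outside the path.

Let $J_{ww'}$ be the probability that $H'$ contains such a path between $w$ and $w'$. The matrix $J$ is symmetric. For a fixed path, the events that its vertices have outside neighbors are independent of one another and of the edges of the path. The event for the vertex $i$ has probability at most $1-\ee^{-\mu_i}\le1-1/\ee$. A union bound over all paths starting at $w$ gives
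\[
(J\mathbf 1)_w\le(1-\ee^{-\mu_w})\Big(1+\mu_w\sum_{\ell\ge1}(1-1/\ee)^\ell\Big)=(1-\ee^{-\mu_w})\big(1+(\ee-1)\mu_w\big)\le(\ee-1)\mu_w .
\]
The last step is equivalent to $\ee^{\mu_w}\le1+(\ee-1)\mu_w$, which holds by convexity.

Let $A_w:=\Pr[w\in U,\,|U|=2]$ and $B_w:=\Pr[w\in U,\,|U|\ge3]$. Define $A'_w$ and $B'_w$ in the same way from $U'$. By independence and~\eqref{eq:sym}, the expected loss is at most
\begin{multline}\label{eq:quad}
\sum_{w,w'}J_{ww'}\Big(\frac{A_wA'_{w'}}{15}+\frac{A_wB'_{w'}+B_wA'_{w'}}{60}+\frac{B_wB'_{w'}}{20}\Big)\\
\le\frac{\ee-1}2\sum_w\mu_w\Big(\frac{A_w^2+{A'_w}^2}{12}+\frac{B_w^2+{B'_w}^2}{15}\Big).
\end{multline}
We bound the unprimed terms; the primed ones are symmetric. Put $s_w:=a-x_w$, $\Delta_w:=r_w-x_w$, and $D_w:=\sum_{i\ne w}\Delta_i$. Since $\ee^t-1-t\le(\ee-2)t$ on $[0,1]$, we have $D_w\le(\ee-2)s_w$. Therefore
\begin{align*}
A_w^2&=\ee^{-2a}r_w^2\,(s_w+D_w)^2\le\ee^{-2a}r_w^2\,(s_w^2+\ee\,s_wD_w),\\
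B_w&\le(1-\ee^{-x_w})\Pr[\Pois(s_w)\ge2]\le\ee^{-a}r_w\,(\ee-2)s_w .
\end{align*}
By~\eqref{eq:mu}, $\mu_wr_w^2\le b\,x_w^2\le x_w^2$. So the unprimed terms in~\eqref{eq:quad} sum to at most $\ee^{-2a}$ times
\[
(\ee-1)\Big(\frac1{12}+\frac{(\ee-2)^2}{15}\Big)\sum_w\frac{x_w^2}2\,b\,s_w^2\ +\ \frac{\ee(\ee-1)}{24}\sum_i\Delta_i\sum_{w\ne i}x_w^2s_w .
\]
The first constant is less than $0.203$. In the second term, $x_ws_w\le a^2/4$ gives $\sum_{w\ne i}x_w^2s_w\le a^2s_i/4$, and $\ee(\ee-1)/96<0.049$. This proves~\eqref{eq:dense}.
\end{proof}

\end{document}
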